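\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MA}{\mathcal{M}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[A short existence proof for ACyl solitons]{A short existence proof for
asymptotically cylindrical steady K\"ahler-Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite cyclic group $\Gamma$ act on the product of $\C$ with a compact
K\"ahler manifold $D$, rotating the first factor and fixing a holomorphic volume
form. Sch\"afer proved that equivariant crepant resolutions of
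$(\C\times D)/\Gamma$ carry asymptotically cylindrical steady K\"ahler-Ricci
solitons in suitable K\"ahler classes.

We give a short proof of this theorem and of the existence theorem for the
Monge-Amp\`ere equation behind it. One explicit subsolution, modelled on the
cigar soliton, replaces the energy estimates and the weighted linear theory. The
proof applies to every K\"ahler class and gives convergence to the cylinder at the
rate of the cigar.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{steady K\"ahler-Ricci soliton} consists of a complete K\"ahler metric
$g$, with K\"ahler form $\omega$, and a complete real holomorphic vector field $X$
satisfying
\begin{align}\label{eq:soliton}
\Ric(\omega)=\tfrac12\mathcal{L}_X\omega .
\end{align}
It is \textit{gradient} if $X=\nabla^g f$ for a real function $f$. The first
examples, Hamilton's cigar \cite{Ham} and Cao's solitons on $\C^n$ \cite{Cao},
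come from ordinary differential equations. Biquard and Macbeth \cite{BM} and
Conlon and Deruelle \cite{CD} used PDE methods to find solitons on crepant
resolutions of cones. Sch\"afer \cite{Sch} adapted the method of \cite{CD} to
produce solitons with a cylindrical end. His basic example is the following.

\begin{example}\label{ex:kummer}
For an elliptic curve $D$, the surface $(\C\times D)/\{\pm1\}$ has four ordinary
double points. Its minimal resolution is crepant, and scalar multiplication on the
first factor lifts to the resolution.
\end{example}

The purpose of this article is to give a simpler proof of Sch\"afer's theorem,
which we obtain in the following form. All manifolds are connected.

\begin{theorem}\label{thm:geometric}
Let $D^{n-1}$ be a compact K\"ahler manifold, $\Omega_D$ a nowhere-vanishing
holomorphic $(n-1,0)$-form on $D$, and $\gamma$ an automorphism of $D$ of order
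$m>1$ with $\gamma^*\Omega_D=e^{-2\pi i/m}\Omega_D$. Let
$\Gamma=\langle\gamma\rangle$ act on $\C\times D$ by
$\gamma(z,w)=(e^{2\pi i/m}z,\gamma(w))$. Suppose that
$\pi:M\to(\C\times D)/\Gamma$ is a crepant resolution to which the $\C^*$-action
$\lambda*(z,w)=(\lambda z,w)$ lifts holomorphically.

Then every K\"ahler class on $M$ contains a gradient steady K\"ahler-Ricci soliton
$g_{sol}$. Writing $z=e^{t+i\theta}$, its vector field is
$X=2\,\partial/\partial t$, and for all $k\geq0$
\begin{align*}
|\nabla^k(g_{sol}-g_{cyl})|=O(e^{-2t})\quad\text{as }t\to\infty .
\end{align*}
Here $g_{cyl}=dt^2+d\theta^2+g_{RF}$ for a Ricci-flat K\"ahler metric $g_{RF}$ on
$D$, and $\nabla$ and $|\cdot|$ refer to $g_{cyl}$.

In particular, if $\overline M$ is the compactification of $M$ by the divisor
$D/\Gamma$ at $z=\infty$, then the restriction to $M$ of any orbifold K\"ahler
class on $\overline M$ contains such a soliton.
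\end{theorem}

This contains \cite[Theorems 1.2 and 4.6]{Sch}, which treat the classes coming
from $\overline M$ and give the rate $e^{-\varepsilon t}$ for each
$\varepsilon<2$. In Example \ref{ex:kummer} the exponent $2$ cannot be improved,
by the scalar curvature bounds in \cite[Theorem 1.3]{Tran}.

As in \cite{CD,Sch}, the soliton is found by solving a Monge-Amp\`ere equation.
The terminology in the next statement is explained in Definition \ref{def:acyl}.

\begin{theorem}\label{thm:analytic}
Let $(M,g,J)$ be an asymptotically cylindrical K\"ahler manifold of complex
dimension $n$, with K\"ahler form $\omega$, and let $X$ be a real holomorphic
vector field equal to $2\,\partial/\partial t$ outside a compact set. Let
$F\in C^\infty_\varepsilon(M)$, and assume that either
\begin{itemize}
\item[(a)] $0<\varepsilon<2$, or
\item[(b)] $\varepsilon=2$, and $g=g_{cyl}$ and $F=0$ outside a compact set.
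\end{itemize}
Then exactly one $\varphi\in C^\infty_\varepsilon(M)$ satisfies
$\omega+\ddb\varphi>0$ and
\begin{align}\label{eq:MA}
(\omega+\ddb\varphi)^n=e^{F-\frac X2(\varphi)}\omega^n .
\end{align}
If $JX$ is Killing and $JX(F)=0$, then $JX(\varphi)=0$.
\end{theorem}

This contains \cite[Theorem 1.3]{Sch}, where $1<\varepsilon<2$ and where both $g$
and $F$ have to be $JX$-invariant.

The only earlier proof known to us is the one in \cite{Sch}. Its main difficulty
is the lower bound for $\varphi$. Following \cite{CD}, it derives a weighted
$L^2$-bound from the functionals of Tian and Zhu and a weighted Poincar\'e
inequality. It then applies a pluripotential estimate of B\l ocki, bounds
$X(\varphi)$ and $X(X(\varphi))$, and improves the decay rate by an iteration. It
also relies on Fredholm theory and Hodge theory on cylindrical ends. We need none
of these steps, because of two observations.

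First, the flow of $X$ extends $t$ to a plurisubharmonic function
$M\to[-\infty,\infty)$, which is pluriharmonic where it is finite. For functions
$\psi=\psi(t)$, equation \eqref{eq:MA} is then \textit{linear} in $e^{\psi'}$, so
a subsolution $\psi\le0$ on all of $M$ can be written down. The maximum principle
gives $|\varphi|\le|\psi|$. This one inequality contains both the final decay rate
and, as $\psi$ has only logarithmic poles, a local $L^1$-bound.

Second, Yau's estimate
$\tr_\omega(\omega+\ddb\varphi)\le Ce^{A(\varphi-\inf\varphi)}$ holds without any
bound on $X(\varphi)$. Together with the mean value inequality, it turns the
$L^1$-bound into a uniform one.

Several of the tools we combine are classical. Barriers with logarithmic poles go
back to Tsuji \cite{Tsu}, and barriers for the linearised equation are used in
\cite{CD,Sch}. Deducing the $C^0$-estimate from the second order estimate is an
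idea of Yau \cite{Yau}; see also \cite[Section 3]{TW}. We handle $X(\varphi)$ in
the way that the time derivative is handled for the K\"ahler-Ricci flow
\cite{BEG}. Adding a term of order zero to the equation, so as to work in
unweighted spaces, follows \cite{CY,TY}. Our background metric is built as in
\cite{HHN,Sch}, but we show that the Hamiltonian function it requires always
exists. Apart from textbook material, we quote Yau's theorem on $D$, the pointwise
Aubin-Yau inequality, and an interior estimate of Evans-Krylov type, which stands
in for the usual third order computation. Each is stated where it is used. No
result of \cite{CD} or \cite{Sch} is assumed.

Section \ref{sec:linear} contains three elementary linear lemmas. In Section
\ref{sec:prelim} we discuss the soliton equation and extend the function $t$.
Section \ref{sec:existence} deduces Theorem \ref{thm:geometric} from Theorem
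\ref{thm:analytic}, which is proved in Section \ref{sec:MA}.

\section{Linear analysis on ACyl manifolds}\label{sec:linear}

\begin{defi}\label{def:acyl}
A complete Riemannian manifold $(M,g)$ is \textit{asymptotically cylindrical
(ACyl)} if the complement of a bounded open set is identified with
$[0,\infty)\times L$, for a closed manifold $(L,g_L)$, so that
$|\nabla^k(g-g_{cyl})|=O(e^{-\delta t})$ for some $\delta>0$ and all $k\ge0$. Here
$t$ is the coordinate on $[0,\infty)$ and $g_{cyl}=dt^2+g_L$. We call
$[0,\infty)\times L$ the \textit{end} of $M$.

The space $C^\infty_\varepsilon(M)$ consists of the smooth functions $u$ with
$|\nabla^ku|=O(e^{-\varepsilon t})$ for all $k\geq 0$. We write $C^\infty_b(M)$ for
the case $\varepsilon=0$, and $C^{k,\alpha}(M)$, $0<\alpha<1$, for the Banach
space of functions with finite unweighted H\"older norm.
\end{defi}

In this section, $(M,g)$ is ACyl and $P=a^{jk}\nabla_j\nabla_k+b^j\nabla_j$ is a
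uniformly elliptic operator whose coefficients are bounded together with all their
covariant derivatives. Since $g$ has bounded geometry, interior elliptic estimates
hold on balls of a fixed radius with uniform constants. We start with a simple
case of Omori's maximum principle \cite{Omo}.

\begin{lemma}\label{lem:max}
Let $u:M\to[-\infty,\infty)$ be continuous, bounded above, and $C^2$ on the
non-empty set $\{u>-\infty\}$. Then there are points $x_j$ in this set with
$u(x_j)\to\sup u$ and $\limsup Pu(x_j)\le0$. In particular, if $Pu\ge\lambda u$ on
$\{u>-\infty\}$ for a constant $\lambda>0$, then $u\le0$.
\end{lemma}

\begin{proof}
Let $\tau\ge0$ be smooth and equal to $t$ outside a compact set, and let $x_j$ be
a maximum point of $u-\tau/j$. Then $u(x_j)\ge u(x)-\tau(x)/j$ for every $x\in M$,
and $Pu(x_j)\le\sup|P\tau|/j$.
\end{proof}

\begin{lemma}\label{lem:iso}
For $\lambda>0$, the map $P-\lambda:C^{2,\alpha}(M)\to C^{0,\alpha}(M)$ is an
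isomorphism.
\end{lemma}

\begin{proof}
It is injective by Lemma \ref{lem:max}. Given $h\in C^{0,\alpha}(M)$, solve
$(P-\lambda)u_j=h$ on the compact domain bounded by $\{t=j\}$, with zero boundary
values. The maximum principle gives $|u_j|\le\lambda^{-1}\sup|h|$. By the interior
Schauder estimates, a subsequence converges locally to a solution in
$C^{2,\alpha}(M)$.
\end{proof}

\begin{lemma}[Mean value inequality]\label{lem:mean}
Let $K'$ be a compact neighbourhood of a compact set $K\subset M$, and let
$a\ge0$. There is a constant $C$ such that every $u\in C^2(M)$ with
$\Delta_gu\ge-a$ satisfies
\begin{align*}
\sup_Ku\le C\int_{K'}|u|\,dV_g+\frac12 .
\end{align*}
\end{lemma}

\begin{proof}
The local maximum principle \cite[Theorem 9.20]{GT} provides $C_0,r_0>0$,
depending only on $g$, $K$ and $K'$, such that
\begin{align*}
u(x)\le C_0\Big(r^{-\dim_\R M}\int_{K'}|u|\,dV_g+ar^2\Big)
\quad\text{for }x\in K,\ 0<r\le r_0 .
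\end{align*}
Choose $r$ with $C_0ar^2\le\frac12$.
\end{proof}

\section{Preliminaries on K\"ahler-Ricci solitons}\label{sec:prelim}

Let $(M,g,J)$ be a K\"ahler manifold of complex dimension $n$ with a real
holomorphic vector field $X$. Our conventions are $\omega=g(J\cdot,\cdot)$ and
$d^cu=-du\circ J$, so that $dd^c=2\ddb$ and $\tr_\omega\ddb=\frac12\Delta_g$. The
equation $X=\nabla^gf$ is equivalent to $\iota_{JX}\omega=-df$. From now on we
write
\begin{align*}
Y:=\tfrac12X\quad\text{and}\quad\omega_u:=\omega+\ddb u .
\end{align*}
If $JX(u)=0$, then $\mathcal L_{JX}d^cu=0$, and Cartan's formula gives
\begin{align}\label{eq:cartan}
\iota_{JX}\,\ddb u=-\tfrac12\,d\big(d^cu(JX)\big)=-d\,Y(u).
\end{align}
This leads to the usual reduction of \eqref{eq:soliton} to a scalar equation, as
in \cite{CD,Sch}.

\begin{lemma}\label{lem:reduction}
Let $X=\nabla^gf$ and let $\Omega$ be a nowhere-vanishing holomorphic
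$(n,0)$-form. If $JX(\varphi)=0$, $\omega_\varphi>0$ and
\begin{align*}
\omega_\varphi^n=e^{-f-Y(\varphi)}\,i^{n^2}\Omega\wedge\overline\Omega,
\end{align*}
then $\omega_\varphi$ satisfies \eqref{eq:soliton}, and $X$ is a gradient field
for its metric.
\end{lemma}

\begin{proof}
Put $f_\varphi=f+Y(\varphi)$. By \eqref{eq:cartan} we have
$\iota_{JX}\omega_\varphi=-df_\varphi$, or equivalently
$\iota_X\omega_\varphi=d^cf_\varphi$. Hence
$\frac12\mathcal L_X\omega_\varphi=\ddb f_\varphi=\Ric(\omega_\varphi)$.
\end{proof}

Now suppose that $t$ is a pluriharmonic function with $Y(t)=1$ on some open set.
Let $\psi$ be a function of $t$ and put $q=e^{\psi'}$. Then $e^{Y(\psi)}=q$, and
$\ddb\psi=(q'/q)\,i\partial t\wedge\bar\partial t$ has rank at most one. As
$\tr_\omega(i\partial t\wedge\bar\partial t)=\frac12|dt|_g^2$, we obtain
\begin{align}\label{eq:radial}
e^{Y(\psi)}\,\frac{\omega_\psi^n}{\omega^n}=q+\frac12\,q'\,|dt|^2_g .
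\end{align}
Moreover, $\omega_\psi>0$ wherever this expression is positive, because $n-1$
eigenvalues of $\omega_\psi$ with respect to $\omega$ are equal to $1$.

\begin{example}[The cigar]\label{ex:cigar}
On $\C^*$ with $\omega=dt\wedge d\theta$, equation \eqref{eq:MA} with $F=0$ becomes
$q+\frac12q'=1$, so $q=1+ae^{-2t}$. For $a=1$ we get Hamilton's cigar
$\omega_\psi=\frac i2(1+|z|^2)^{-1}dz\wedge d\bar z$.
\end{example}

The next proposition makes \eqref{eq:radial} available on almost all of $M$. In
the setting of Theorem \ref{thm:geometric} it is evident, since there
$t=\frac1m\log|z^m|$ and $z^m$ is a holomorphic function on $M$.

\begin{prop}\label{prop:t}
Let $(M,g,J)$ be ACyl and K\"ahler, and suppose $Y=\partial/\partial t$ on the end.
Then $t$ extends to a continuous plurisubharmonic function $M\to[-\infty,\infty)$
with compact sublevel sets. This function is locally integrable, and on
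$U:=\{t>-\infty\}$ it is pluriharmonic with $Y(t)=1$.
\end{prop}

\begin{proof}
The field $Y$ is bounded, hence complete. Its flow $\Phi_\sigma$ is holomorphic and
acts on the end by translation for $\sigma\ge0$. Thus
$g_{cyl}=\lim_{\sigma\to\infty}\Phi_\sigma^*g$ is K\"ahler with respect to $J$. The
form $dt$ is parallel for $g_{cyl}$, and so is $d^ct$. Therefore $dd^ct=0$ on the
end.

Let $t_0$ be the extension of $t$ by zero. It is continuous, non-negative and
pluriharmonic where positive, hence plurisubharmonic. So are the functions
$t_\sigma:=t_0\circ\Phi_\sigma-\sigma$ for $\sigma\geq 0$. If $t_\sigma(x)>0$, then
flowing backwards from $\Phi_\sigma(x)$ shows that $x$ lies in the end, where
$t_\sigma=t$. Hence $t_0=\max\{t_\sigma,0\}$, and composing with the flow gives
$t_\sigma=\max\{t_{\sigma'},-\sigma\}$ for $\sigma'\ge\sigma$.

It follows that the $t_\sigma$ decrease to a plurisubharmonic extension of $t$ with
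$\max\{t,-\sigma\}=t_\sigma$. This identity gives continuity, compactness of the
sublevel sets, and the claims on $U=\bigcup_\sigma\{t>-\sigma\}$. Finally, a
plurisubharmonic function which is not identically $-\infty$ is locally integrable.
\end{proof}

\section{The existence theorem}\label{sec:existence}

In this section we assume Theorem \ref{thm:analytic} and prove Theorem
\ref{thm:geometric}, whose notation we adopt. The map $\pi$ is proper, and we use
it to identify the regular part of $(\C\times D)/\Gamma$ with an open subset of
$M$. Let $Y$ be the real holomorphic field on $M$ generating the action of
$\R_+\subset\C^*$, and put $X=2Y$. Then $JY$ generates the action of $\mathbb S^1$,
and $Y=\partial/\partial t$, $JY=\partial/\partial\theta$ on
$(\C^*\times D)/\Gamma$.

Fix a K\"ahler class $\kappa$ on $M$. By averaging, it contains an
$\mathbb S^1$-invariant K\"ahler form $\hat\omega$.

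\subsection{Constructing ACyl K\"ahler metrics}

\begin{lemma}\label{lem:hamiltonian}
There is an $\mathbb S^1$-invariant smooth function $h$ on $M$ with
$\iota_{JX}\hat\omega=-dh$.
\end{lemma}

\begin{proof}
The form $\xi=-\iota_{JX}\hat\omega$ is closed by invariance. Let
$D^\circ\subset D$ be the set where $\Gamma$ acts freely. It is the complement of a
proper analytic subset of $D$, and $M^\circ=(\C\times D^\circ)/\Gamma$ is the
complement of a proper analytic subset of $M$. The lift of $\xi$ to
$\C\times D^\circ$ vanishes along the deformation retract $\{0\}\times D^\circ$,
because $X$ does. It therefore has a unique primitive $h$ vanishing on this
retract. By uniqueness, $h$ is $\Gamma$-invariant and descends to $M^\circ$.

For each coordinate ball $B\subset M$, the set $B\cap M^\circ$ is connected and
dense in $B$, so $h$ differs there by a constant from a primitive of $\xi|_B$. Thus
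$h$ extends smoothly to $M$. It is invariant since $\xi(JX)=0$.
\end{proof}

Given $h$, we can glue $\hat\omega$ to a cylinder by the method of
\cite[Section 4.2]{HHN} and \cite[Section 4]{Sch}.

\begin{prop}\label{prop:background}
There are an $\mathbb S^1$-invariant function $\eta\in C^\infty(M)$ and a
$\gamma$-invariant K\"ahler form $\omega_{RF}$ on $D$, with $\omega_{RF}^{n-1}$ a
constant multiple of $\Omega_D\wedge\overline\Omega_D$, such that
$\omega:=\hat\omega+\ddb\eta$ is K\"ahler and
\begin{align}\label{eq:end}
\omega=dt\wedge d\theta+\omega_{RF}\quad\text{on }\{t\ge3\}.
\end{align}
\end{prop}

\begin{proof}
We work on $\C^*\times D$. The lifts of $\hat\omega$ and $h$ are invariant under
$\mathbb S^1$ and $\Gamma$, hence also under $(z,w)\mapsto(z,\gamma(w))$. The same
is then true of
\begin{align*}
u(z,w):=\int_0^{\log|z|}h(e^\sigma,w)\,d\sigma .
\end{align*}
Since $Y(u)=h$, equation \eqref{eq:cartan} shows that the closed $(1,1)$-form
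$\hat\omega-\ddb u$ has zero contraction with $JX$, and so also with $X$. It is
therefore the pullback of a form $\omega_D$ on $D$. As $u$ vanishes on
$\{1\}\times D$, the form $\omega_D$ is the restriction of $\hat\omega$ to this
slice. In particular, it is K\"ahler and $\gamma$-invariant.

By Yau's theorem \cite{Yau}, there is a unique $v\in C^\infty(D)$ with $\max v=0$
such that $\omega_{RF}:=\omega_D+\ddb v$ is K\"ahler and $\omega_{RF}^{n-1}$ is a
constant multiple of $\Omega_D\wedge\overline\Omega_D$. By uniqueness, $v$ is
$\gamma$-invariant. We now have $\hat\omega=\omega_{RF}+\ddb(u-v)$.

Choose a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on
$[2,\infty)$. For $N>0$, choose a smooth convex function $b$ with $b=0$ on
$(-\infty,0]$, $b''=N$ on $[1,2]$, $b''>0$ on $[2,3]$ and $b''=2$ on $[3,\infty)$.
Put
\begin{align*}
\eta:=b(t)-\chi(t)(u-v).
\end{align*}
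This function is invariant and vanishes for $t\le0$, so it extends by zero to $M$.
For $t\le1$ we have $\omega\ge\hat\omega$. For $t\ge2$ we have
$\omega=\frac12b''dt\wedge d\theta+\omega_{RF}>0$, which gives \eqref{eq:end}. On
the compact set $\{1\le t\le2\}$, the form $\hat\omega-\ddb(\chi(u-v))$ restricts
on each slice $\{z\}\times D$ to the positive form
$(1-\chi)\hat\omega+\chi\omega_{RF}$. So it is positive on $\ker\partial t$, and
adding $N\,i\partial t\wedge\bar\partial t$ makes it positive once $N$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:geometric}}

Let $\omega\in\kappa$ be given by Proposition \ref{prop:background}. Its metric $g$
equals $g_{cyl}$ outside a compact set, so it is ACyl with cross-section
$(\mathbb S^1\times D)/\Gamma$. Moreover, $g_{RF}$ is Ricci-flat and $JX$ is
Killing for $g$. By \eqref{eq:cartan}, $X=\nabla^gf$ for $f=h+Y(\eta)$, and by
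\eqref{eq:end}, $f-2t$ is constant on $\{t\ge3\}$.

Since $\pi$ is crepant, the $\Gamma$-invariant form $dz\wedge\Omega_D$ extends to a
nowhere-vanishing holomorphic form $\Omega$ on $M$. Hence
\begin{align*}
F:=\log\frac{i^{n^2}\Omega\wedge\overline\Omega}{\omega^n}-f
\end{align*}
is smooth and $JX$-invariant. On $\{t\ge3\}$ the quotient of volume forms is a
constant multiple of $|z|^2=e^{2t}$. After adding a constant to $f$, we thus have
$F=0$ there.

Case (b) of Theorem \ref{thm:analytic} now gives a $JX$-invariant solution
$\varphi\in C^\infty_2(M)$ of \eqref{eq:MA}. The form $\omega_\varphi$ lies in
$\kappa$, and its metric has the stated asymptotics, so it is complete. By Lemma
\ref{lem:reduction} it is a gradient steady K\"ahler-Ricci soliton. The last
assertion of the theorem holds because an orbifold K\"ahler form on $\overline M$
restricts to a K\"ahler form on $M$. \qed

\section{The Monge-Amp\`ere equation}\label{sec:MA}

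We now prove Theorem \ref{thm:analytic}. After shrinking the end and shifting $t$
by a constant, we may assume $Y=\partial/\partial t$ on the whole end. We extend
$t$ to $M$ by Proposition \ref{prop:t}.

On the end, $J$ is translation-invariant. So finitely many holomorphic charts and
their translates give a family of coordinate balls $B_2\subset\C^n$ such that the
balls $B_{1/4}$ cover $M$, and in which $g$, $g^{-1}$, $Y$ and all their
derivatives are uniformly bounded. By the local $\partial\bar\partial$-lemma,
$\omega$ has potentials on the balls $B_1$ with uniform bounds in each $C^k$. All
local estimates are applied in these charts.

For a function $u$ with $\omega_u>0$, define
\begin{align*}
\MA(u):=\log\frac{\omega_u^n}{\omega^n}+Y(u),\qquad
P_u:=\tr_{\omega_u}\ddb+Y .
\end{align*}
Then \eqref{eq:MA} reads $\MA(\varphi)=F$, and $P_u$ is the linearisation of $\MA$
at $u$. Applying $\log\mu\le\mu-1$ to the eigenvalues of $\omega_v$ with respect to
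$\omega_u$, we see that
\begin{align}\label{eq:concave}
\MA(v)-\MA(u)\le P_u(v-u)\quad\text{wherever }\omega_u,\omega_v>0 .
\end{align}
Let $\mathcal H$ be the set of $\varphi\in C^\infty_b(M)$ with
$\omega_\varphi\ge c\,\omega$ for some $c=c(\varphi)>0$. For
$\varphi\in\mathcal H$, the results of Section \ref{sec:linear} apply to
$P_\varphi$. We use the continuity path
\begin{align}\label{eq:path}
\MA(\varphi)=sF+(1-s)\varphi,\qquad 0\le s\le1 .
\end{align}

\begin{lemma}[Regularity]\label{lem:regularity}
If $\varphi\in C^{2,\alpha}(M)$ solves \eqref{eq:path} and
$\omega_\varphi\ge c\,\omega$ with $c>0$, then $\varphi\in\mathcal H$. Each
$\|\varphi\|_{C^k(M)}$ is bounded in terms of $k$, $\alpha$, $c$,
$\|\varphi\|_{C^{2,\alpha}(M)}$ and $(M,g,J,X,F)$.
\end{lemma}

\begin{proof}
In a chart, the equation is
\begin{align}\label{eq:local}
\log\det(g_{j\bar l}+\varphi_{j\bar l})
=\log\det(g_{j\bar l})+sF+(1-s)\varphi-Y(\varphi).
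\end{align}
If $\varphi\in C^{k,\alpha}$ with $k\ge2$, the right-hand side lies in
$C^{k-1,\alpha}$. The difference quotients of $\varphi$ then solve uniformly
elliptic linear equations whose coefficients and right-hand sides are bounded in
$C^{k-2,\alpha}$. The Schauder estimates bound $\varphi$ in $C^{k+1,\alpha}$, and
we conclude by induction.
\end{proof}

\begin{theorem}[A priori estimates]\label{thm:apriori}
There are constants $C$ and $C_k$, $k\ge0$, such that for every $s\in[0,1)$, every
solution $\varphi\in\mathcal H$ of \eqref{eq:path} satisfies
\begin{align*}
\|\varphi\|_{C^k(M)}\le C_k,\qquad \omega_\varphi\ge C^{-1}\omega,\qquad
|\varphi|\le Ce^{-\varepsilon t}\ \text{ on }\{t\ge0\}.
\end{align*}
\end{theorem}

We first explain how these estimates finish the proof.

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Let $I$ be the set of $s\in[0,1)$ for which \eqref{eq:path} has a solution in
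$\mathcal H$. It contains $0$, with $\varphi=0$. At a solution, the linearised
operator $P_\varphi-(1-s)$ is invertible by Lemma \ref{lem:iso}. So $I$ is open, by
the implicit function theorem in $C^{2,\alpha}(M)$ and Lemma \ref{lem:regularity}.
Suppose that $s_j\in I$ converge to $s\in[0,1]$. By Theorem \ref{thm:apriori}, a
subsequence of the solutions converges in $C^\infty_{loc}$ to a solution for $s$
which obeys the same estimates. Hence $I=[0,1)$. Taking $s_j\to1$, we find
$\varphi\in\mathcal H$ with $\MA(\varphi)=F$ and $\varphi=O(e^{-\varepsilon t})$.

This function solves the linear equation
\begin{align*}
\Big(\int_0^1P_{\sigma\varphi}\,d\sigma\Big)\varphi=\MA(\varphi)-\MA(0)=F,
\end{align*}
which is uniformly elliptic with coefficients bounded in every $C^k$. The interior
Schauder estimates therefore give $\varphi\in C^\infty_\varepsilon(M)$.

If $\varphi'$ is another smooth solution with $\omega_{\varphi'}>0$ that tends to
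zero at infinity, then $P_\varphi(\varphi'-\varphi)\ge0$ by \eqref{eq:concave}. The
strong maximum principle gives $\varphi'\le\varphi$, and by symmetry
$\varphi'=\varphi$. Finally, if $JX$ is Killing and $JX(F)=0$, then the flow of
$JX$ preserves $J$, $\omega$, $X$ and $F$. By the uniqueness just shown, it
preserves $\varphi$.
\end{proof}

It remains to prove Theorem \ref{thm:apriori}. From now on,
$\varphi\in\mathcal H$ solves \eqref{eq:path} for some $s\in[0,1)$, and all
constants are independent of $s$ and $\varphi$. We put $K=\{t\le0\}$ and
$K'=\{t\le1\}$.

\subsection{The barrier}

The following function imitates the potential in Example \ref{ex:cigar} for large
$t$ and is affine in $t$ on a compact set.

\begin{lemma}\label{lem:barrier}
There is a continuous, locally integrable function $\psi:M\to[-\infty,0)$ with
$\{\psi>-\infty\}=U$ and $\psi=O(e^{-\varepsilon t})$ as $t\to\infty$, which is
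smooth on $U$ and satisfies there
\begin{align*}
\omega_\psi>0\quad\text{and}\quad\MA(\psi)\ge|F| .
\end{align*}
\end{lemma}

\begin{proof}
In case (a), since $|dt|_g\to1$, we can choose $T\ge0$ and $c\in(0,1)$ with
$1-\frac\varepsilon2|dt|_g^2\ge c$ on $\{t\ge T\}$. In case (b), put $c=1$ and
choose $T\ge0$ with $|dt|_g=1$ and $F=0$ on $\{t\ge T\}$. Let $\rho:\R\to\R$ be
smooth and constant on $(-\infty,T]$, with $0\le\rho'\le1$ and $\rho(t)=t$ for
large $t$. In both cases, the function $1-\frac\varepsilon2\rho'(t)|dt|^2_g$ is
non-negative on $U$, and it is at least $c$ wherever $F\ne0$. For $a>0$, define
\begin{align*}
\psi:=-\int_t^\infty\log\big(1+ae^{-\varepsilon\rho(\sigma)}\big)\,d\sigma .
\end{align*}
Then $\psi<0$ and $\psi=O(e^{-\varepsilon t})$. On $\{t\le T\}$, it is an affine
function of $t$ with positive slope. By Proposition \ref{prop:t}, it is therefore
continuous, locally integrable and finite exactly on $U$. Formula
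\eqref{eq:radial}, with $q=1+ae^{-\varepsilon\rho}$, gives
\begin{align*}
e^{Y(\psi)}\frac{\omega_\psi^n}{\omega^n}
=1+ae^{-\varepsilon\rho(t)}\Big(1-\frac\varepsilon2\rho'(t)|dt|_g^2\Big)
\quad\text{on }U .
\end{align*}
Since $e^{|F|}-1\le Ce^{-\varepsilon\rho(t)}$, the right-hand side is at least
$e^{|F|}$ for $a=C/c$.
\end{proof}

\begin{prop}\label{prop:comparison}
We have $|\varphi|\le|\psi|$ on $M$. Consequently,
\begin{align*}
|\varphi|\le Ce^{-\varepsilon t}\ \text{ on }\{t\ge0\},\qquad
\int_{K'}|\varphi|\,dV_g\le C,\qquad \sup_M\varphi\le C .
\end{align*}
\end{prop}

\begin{proof}
By \eqref{eq:concave}, \eqref{eq:path}, Lemma \ref{lem:barrier} and $\MA(0)=0$, we
have on $U$
\begin{align*}
P_\varphi(\psi-\varphi)&\ge\MA(\psi)-\MA(\varphi)\ge-(1-s)\varphi
\ge(1-s)(\psi-\varphi),\\
P_0(\psi+\varphi)&\ge\MA(\psi)+\MA(\varphi)\ge(1-s)\varphi
\ge(1-s)(\psi+\varphi).
\end{align*}
The functions $\psi\pm\varphi$ are continuous, bounded above and equal to $-\infty$
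outside $U$. Lemma \ref{lem:max} thus gives $\psi\pm\varphi\le0$, that is,
$|\varphi|\le|\psi|$. The first two consequences are immediate. For the third, note
that $\omega_\varphi>0$ implies $\Delta_g\varphi\ge-2n$, so Lemma \ref{lem:mean}
bounds $\sup_K\varphi$.
\end{proof}

\subsection{The $C^2$- and $C^0$-estimates}

Let $\mu_1,\dots,\mu_n>0$ be the eigenvalues of $\omega_\varphi$ with respect to
$\omega$, and put
\begin{align*}
S:=\tr_\omega\omega_\varphi=\sum_l\mu_l,\qquad
S':=\tr_{\omega_\varphi}\omega=\sum_l\mu_l^{-1}.
\end{align*}

\begin{prop}\label{prop:C2}
There are constants $A,C>0$ with $S\le Ce^{A(\varphi-\inf_M\varphi)}$.
\end{prop}

\begin{proof}
The Aubin-Yau inequality \cite[Proposition 4.1.2]{BEG} holds pointwise for any two
K\"ahler forms. It states that
\begin{align}\label{eq:AY}
\tr_{\omega_\varphi}\ddb\log S\ge-\frac{\tr_\omega\Ric(\omega_\varphi)}{S}-BS',
\end{align}
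where $B$ depends only on a lower bound for the bisectional curvature of $\omega$.
The curvature of $g$ and the forms $\mathcal L_Y\omega$ and $\ddb F$ are bounded.
Since $Y$ is real holomorphic, applying $\ddb$ to \eqref{eq:path} gives
\begin{align*}
\Ric(\omega_\varphi)
&=\Ric(\omega)-s\,\ddb F-(1-s)(\omega_\varphi-\omega)
+\mathcal L_Y(\omega_\varphi-\omega)\\
&\le\mathcal L_Y\omega_\varphi+C\omega .
\end{align*}
On the other hand, differentiating $S=\tr_\omega\omega_\varphi$ along $Y$ gives
\begin{align*}
Y(S)=\tr_\omega\mathcal L_Y\omega_\varphi
-\langle\mathcal L_Y\omega,\omega_\varphi\rangle_g
\ge\tr_\omega\mathcal L_Y\omega_\varphi-CS .
\end{align*}
When we add $Y(\log S)$ to \eqref{eq:AY}, the terms containing
$\mathcal L_Y\omega_\varphi$ cancel. As $1/S\le S'$, we obtain
$P_\varphi\log S\ge-C'(1+S')$ for some constant $C'>0$.

Next, $P_\varphi\varphi=n-S'+Y(\varphi)$. By \eqref{eq:path} and the upper bound on
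$\varphi$,
\begin{align*}
-Y(\varphi)=\sum_l\log\mu_l-sF-(1-s)\varphi\ge\sum_l\log\mu_l-C .
\end{align*}
With $A=C'+1$, the bounded function $Q=\log S-A\varphi$ therefore satisfies
\begin{align*}
P_\varphi Q\ge\sum_l\big(\mu_l^{-1}+A\log\mu_l\big)-C .
\end{align*}
By Lemma \ref{lem:max}, there are points $x_j$ with $Q(x_j)\to\sup Q$ and
$P_\varphi Q(x_j)\le1$. The function $\mu^{-1}+A\log\mu$ is bounded below on
$(0,\infty)$ and tends to infinity with $\mu$. Hence $S(x_j)\le C$, and so
$\sup Q\le C-A\inf_M\varphi$.
\end{proof}

\begin{prop}\label{prop:C0}
We have $|\varphi|\le C$ and $S\le C$ on $M$.
\end{prop}

\begin{proof}
By Propositions \ref{prop:comparison} and \ref{prop:C2}, it suffices to bound
$\ell:=-\inf_M\varphi$ from above. Since $|\varphi|\le C$ outside $K$, we may assume
that $\ell>0$ and that the infimum is attained in $K$. The function
$u=e^{-A(\varphi+\ell)}$ then satisfies $0<u\le1$ and $\sup_Ku=1$. By Proposition
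\ref{prop:C2},
\begin{align*}
\Delta_gu\ge-Au\,\Delta_g\varphi\ge-2AuS\ge-C .
\end{align*}
Lemma \ref{lem:mean} now gives $\int_{K'}u\,dV_g\ge C^{-1}$. On the other hand,
$xe^{-Ax}\le1/A$ for $x\ge0$, so
\begin{align*}
\ell u=(\varphi+\ell)u-\varphi u\le A^{-1}+|\varphi| .
\end{align*}
Integrating over $K'$ and using Proposition \ref{prop:comparison}, we conclude that
$\ell\le C$.
\end{proof}

\subsection{Higher order estimates}

We use the following interior estimate of Evans-Krylov type
\cite[Theorem 1.1]{Wang}. Let $0<\beta<\alpha<1$, and let $u\in C^2(B_1)$ be a
bounded plurisubharmonic function with $\det(u_{j\bar l})=G$. Suppose that
$\Delta u\le\Lambda$, $G\ge\Lambda^{-1}$ and
$\|G^{1/n}\|_{C^{0,\alpha}(\overline B_1)}\le\Lambda$. Then
$\|u\|_{C^{2,\beta}(\overline B_{1/2})}$ is bounded in terms of $n$, $\alpha$,
$\beta$, $\Lambda$ and $\sup|u|$.

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
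The decay estimate is part of Proposition \ref{prop:comparison}. By Proposition
\ref{prop:C0}, both $\varphi$ and $\Delta_g\varphi=2(S-n)$ are uniformly bounded.
The interior $W^{2,p}$-estimate \cite[Theorem 9.11]{GT} and the Sobolev embedding
then bound $\varphi$ in $C^{1,1/2}(M)$. So the right-hand side of \eqref{eq:local}
is uniformly bounded in $C^{0,1/2}$. In particular $\prod_l\mu_l\ge C^{-1}$, which
together with $\mu_l\le C$ gives $\omega_\varphi\ge C^{-1}\omega$.

In each chart, we now apply the quoted estimate to the sum of $\varphi$ and the
potential of $\omega$. This bounds $\varphi$ in $C^{2,1/4}(M)$, and Lemma
\ref{lem:regularity} bounds all higher derivatives.
\end{proof}

\end{document}
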